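\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand\cP{\mathscr{P}}
\newcommand\cZ{\mathscr{Z}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[A sharp criterion for mass concentration]{The aggregation equation with power-law kernels: a sharp criterion for mass concentration, radial uniqueness and generic ill-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask which initial measures $\mu_0$ immediately produce a Dirac mass under the aggregation equation in $\bR^d$ with $\nabla K(x)=x|x|^{\alpha-2}$, $2-d<\alpha<2$. For $\alpha>1$ we prove, with no symmetry assumption, that this happens if and only if $\Delta K*\mu_0$ is unbounded. Otherwise the first Dirac mass appears at a time comparable to $1/\|\Delta K*\mu_0\|_\infty$. We show that this criterion is false for every $\alpha\le 1$. For all $\alpha$, a radial measure generates exactly one global radial solution, which concentrates immediately if and only if $(\Delta K*\mu_0)(0)=\infty$. Finally, with $p_s=d/(d+\alpha-2)$, local existence and uniqueness hold in the Lorentz space $L_{p_s,1}$ and in no larger rearrangement invariant class, while a generic datum in $L_{p_s}$ has no local solution bounded in $L_{p_s}$.
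\end{abstract}

\maketitle

\section{Introduction}

This paper concerns non-negative solutions of the aggregation equation
\begin{equation}\label{Agg}
\partial_tu+\Div(uv)=0,\quad v=-\nabla K*u,\quad \nabla K(x)=x|x|^{\alpha-2},
\end{equation}
in $\bR^d$, where $d\ge 2$ and $2-d<\alpha<2$. Thus $K=|x|^\alpha/\alpha$, or $K=\log|x|$ if $\alpha=0$. The equation describes a population whose members attract one another, and its solutions can collapse into Dirac masses in finite time; see \cite{BCL,CDFLS}.

Bertozzi, Laurent and Rosado \cite{BLR} proved local well-posedness in $\cP_2\cap L_p$ for $p>p_s:=d/(d+\alpha-2)$. For $\alpha=1$ and $p<p_s$ they found data which form a Dirac mass at once. Dong \cite{Dong} extended this to $0<\alpha<2$. He also showed that radial solutions starting from
\begin{equation}\label{data}
u_0(x)=\frac{L}{|x|^{d+\alpha-2}(-\log|x|)^{k}}1_{|x|\le 1/2},
\end{equation}
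with $1/p_s<k<1$ and $L$ a normalizing constant, leave $L_{p_s}$ immediately. Bertozzi, Garnett and Laurent \cite{BGL} constructed global radially decreasing solutions for all $2-d<\alpha<2$, and showed that a class of radially decreasing data in $L_{p_s}$, modelled on \eqref{data}, in fact forms a Dirac mass at once. They left uniqueness for $\alpha<1$ as an open problem. All of these concentration results are sufficient conditions, and all concern radial data.

Our purpose is to find a necessary and sufficient condition. Since $\Div v=-\Delta K*u$, the natural conjecture is the following.
\begin{equation}\label{conj}
\begin{gathered}
\text{\em A Dirac mass forms immediately if and only if}\\
\text{\em $\Delta K*\mu_0$ is unbounded.}
\end{gathered}
\end{equation}
We show that \eqref{conj} holds for all initial measures exactly when $\alpha>1$. In that range we determine, up to constant factors, the collision time of every pair of particles (Theorem \ref{thm1}). For each $\alpha\le1$ we give a counterexample in $L_{p_s}$ (Theorem \ref{thm5}).

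Three further results hold in the whole range $2-d<\alpha<2$. First, every radial measure generates exactly one global radial solution, which settles the uniqueness problem of \cite{BGL} in the radial class. This solution concentrates immediately if and only if $(\Delta K*\mu_0)(0)=\infty$, and for critical data we find the exact asymptotics of the collapse (Theorem \ref{thm2}). Second, the largest rearrangement invariant class in which \eqref{Agg} is locally solvable is the Lorentz space $L_{p_s,1}$ (Theorem \ref{thm3} and Corollary \ref{cor}). Third, ill-posedness in $L_{p_s}$ is generic in the sense of Baire. When $\alpha\ge1$, which includes $K=|x|$, a generic datum forms a Dirac mass at once (Theorem \ref{thm4}).

Two questions remain open. For $\alpha\le 1$ we do not characterize the non-radial data which concentrate. For $\alpha<1$ we have no theory of non-radial solutions with atoms, so our generic result is a non-existence theorem there.

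As in \cite{BLR,Dong,BGL}, we work with the flow map, and in the radial case we use Dong's lemma on the kernel in polar coordinates. The main new step is to follow a truncated Riesz potential along the flow, instead of bounding the velocity by its initial value. This quantity obeys a two-sided Riccati inequality (Lemma \ref{riccati}). A tail integral closes up in a similar way in Elgindi's model for the Euler equations \cite{El}. Radial uniqueness comes from comparing one solution with a slowed-down copy of another. The results of Section \ref{sec5} are obtained by inserting a small bump at the final time and solving backward. Placing a small-scale perturbation where the flow has large deformation is an idea of Bourgain and Li \cite{BoLi}. For a Lorentz space threshold for the Euler equations, see \cite{BC}.

We close this section with notation and two known facts. Throughout, $\beta=2-\alpha\in(0,d)$, so that $p_s=d/(d-\beta)$ and $\Delta K=(d-\beta)|x|^{-\beta}$. We set $\nabla K(0)=0$. The closed ball of radius $r$ about $x$ is $B_r(x)$, $B_r=B_r(0)$, and $\omega_d$ is the area of the unit sphere. Probability measures with finite second moment form the set $\cP_2$, and $X^\#\mu$ is the push-forward of $\mu$ by $X$. Constants $c,C>0$ depend only on $d$ and $\alpha$ unless we say otherwise. For a finite measure $\mu\ge0$ put
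\begin{gather*}
U_\mu(x)=\int|x-z|^{-\beta}\,d\mu(z),\qquad H_\mu(x,r)=\int\max(r,|x-z|)^{-\beta}\,d\mu(z),\\
[\mu]=\sup_{x,r}r^{-\beta}\mu(B_r(x)).
\end{gather*}
Then $\Delta K*\mu=(d-\beta)U_\mu$ and $[\mu]\le\|U_\mu\|_\infty$. By H\"older's inequality,
\begin{equation}\label{holder}
[u]\le C\|u\|_{L_{p_s}},\qquad \|U_u\|_\infty\le C_p(\|u\|_{L_1}+\|u\|_{L_p})\quad (p>p_s).
\end{equation}

A \emph{solution} is a narrowly continuous family $(\mu_t)$ of finite non-negative measures with finite second moments, such that $v=-\nabla K*\mu_t$ exists $d\mu_t\,dt$-a.e.\ as a principal value, is $d\mu_t\,dt$-integrable on bounded time intervals, and \eqref{Agg} holds in distributions. Subscripts $t$ always denote time slices. If $\mu_t$ is a solution, so is $m\mu_{mt}$ for $m>0$, so the total mass can be normalized.

The first fact is the superposition principle \cite[Theorem 3.4]{AC}. A narrowly continuous non-negative solution of a continuity equation, whose Borel velocity lies in $L_1(d\mu_t\,dt)$, is the family of time marginals of a measure on absolutely continuous integral curves. In particular, if these curves are unique forward in time, then $\mu_t=X_t^\#\mu_0$, where $X_t$ is the flow map. The second fact is that for $1\le\alpha<2$ every $\mu_0\in\cP_2$ generates a unique global solution \cite{CDFLS}. In that range $|v|/(1+|x|)$ is bounded on bounded time intervals, so our solutions are weak measure solutions in the sense of \cite{CDFLS}.

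\section{Collision times and mass concentration when $1<\alpha<2$}\label{sec2}

The following theorem proves \eqref{conj} in a quantitative form.

\begin{theorem}[Criterion for mass concentration]\label{thm1}
Let $1<\alpha<2$ and $\mu_0\in\cP_2$. The solution of \eqref{Agg} is $\mu_t=X_t^\#\mu_0$, where the flow map $X_t$ has the following properties.

i) For $x\ne y$, the time $T(x,y)=\inf\{t:X_t(x)=X_t(y)\}$ satisfies
$$c\le T(x,y)\,H_{\mu_0}(x,|x-y|)\le C.$$

ii) For $x\in\bR^d$ and $t>0$, the measure $\mu_t$ has an atom at $X_t(x)$ if $tU_{\mu_0}(x)>C$, and has none there if $tU_{\mu_0}(x)<c$.

iii) Let $T_*=\inf\{t\ge0:\mu_t\text{ has an atom}\}$. Then $\mu_t$ has an atom for every $t>T_*$, and $T_*=0$ if and only if $U_{\mu_0}$ is unbounded. Moreover,
$$c\le (T_*-t)\|U_{\mu_t}\|_\infty\le C\quad\text{for }0\le t<T_*.$$
\end{theorem}

\begin{remark}
Let $u_0\in\cP_2\cap L_p$ with $p>p_s$. By iii) and Theorem \ref{thm3} below, the solution stays in $L_p$ on $[0,T_*)$. By \eqref{holder}, its norm blows up at $T_*$. So the first singularity is always followed at once by a Dirac mass. For radial solutions this was predicted in \cite{BGL} from numerical evidence.
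\end{remark}

The proof rests on the next lemma, which holds for any $\beta>0$.

\begin{lemma}\label{riccati}
Let $(\Omega,\lambda)$ be a probability space, let $\ell_t:\Omega\to[0,\infty)$, $t\ge0$, be measurable, and put $h(t,r)=\int\max(r,\ell_t)^{-\beta}\,d\lambda$. Assume that each function $t\mapsto\ell_t(y)$ is continuous and non-increasing, and that while positive it is $C^1$ and satisfies
\begin{equation}\label{hyp}
c_0\,h(t,\ell_t(y))\le-\partial_t\log\ell_t(y)\le C_0\,h(t,\ell_t(y))
\end{equation}
with constants $c_0,C_0>0$.

i) Suppose $\ell_0(y)>0$. Let $f(t)=h(t,\ell_t(y))$, and let $T$ be the first zero of $t\mapsto\ell_t(y)$. Then
$$
\frac1{C_0\beta}\le Tf(0)\le\frac2{c_0\beta},\qquad \ell_t(y)^\beta\ge\big(1-C_0\beta f(0)t\big)\ell_0(y)^\beta .
$$

ii) Let $I=\int\ell_0^{-\beta}\,d\lambda\in(0,\infty]$ and $t>0$. Then $\lambda\{\ell_t=0\}$ is zero if $C_0\beta It<1$, and positive if $c_0\beta It>2$.
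\end{lemma}

\begin{proof}
For $t<T$ set $q_t(z)=\max(\ell_t(y),\ell_t(z))^{-\beta}$, so that $f=\int q_t\,d\lambda$. Observe that
$$h\big(t,q_t(z)^{-1/\beta}\big)=\int\min(q_t(z),q_t(z'))\,d\lambda(z').$$
The function $q_t(z)$ is locally Lipschitz on $[0,T)$, uniformly in $z$. For a.e.\ $t$, the derivative of the maximum in its definition is the derivative of a function attaining that maximum. Writing $q=q_t(z)$ and $q'=q_t(z')$, we therefore get from \eqref{hyp}
$$
c_0\beta J\le \dot f\le C_0\beta J,\qquad J:=\iint q\min(q,q')\,d\lambda\,d\lambda .
$$
Since $(q+q')\min(q,q')=qq'+\min(q,q')^2$, symmetrization gives
\begin{equation}\label{J}
J=\frac12f^2+\frac12\iint\min(q,q')^2\,d\lambda\,d\lambda\in\Big[\frac12f^2,f^2\Big].
\end{equation}
Hence $c_0\beta/2\le-\frac{d}{dt}(1/f)\le C_0\beta$ a.e.\ on $[0,T)$. The first inequality gives the upper bound for $T$. The second gives $f(t)\le f(0)/(1-C_0\beta f(0)t)$ while the denominator is positive. Inserting this in \eqref{hyp} and integrating, we get the lower bound for $\ell_t(y)$, and with it the lower bound for $T$.

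If $I<\infty$, then $\ell_0>0$ a.e.\ and $f(0)\le I$ for every $y$. This proves the first half of ii). Next let $r_0$ be the essential infimum of $\ell_0$. As $r\downarrow r_0$ we have $h(0,r)\uparrow I$. So if $c_0\beta It>2$, there is $r>r_0$ with $c_0\beta h(0,r)t>2$. By i), $\ell_t$ vanishes on $\{\ell_0\le r\}$, a set of positive measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Here $0<\beta<1$, and the eigenvalues of $D^2K(x)$ are $|x|^{-\beta}$ and $(1-\beta)|x|^{-\beta}$. Integrating $D^2K$ along the segment from $b$ to $a$, we find for $a\neq b$ that
\begin{equation}\label{convex}
c\le\frac{(\nabla K(a)-\nabla K(b))\cdot(a-b)}{|a-b|^2\max(|a|,|b|)^{-\beta}}\le C .
\end{equation}
The lower bound is immediate. For the upper bound, let $|a|\ge|b|$. If $|a-b|\le|a|/2$, the segment stays at distance at least $|a|/2$ from the origin. Otherwise, the mean of $|x|^{-\beta}$ over the segment is at most $C|a-b|^{-\beta}\le C|a|^{-\beta}$, because $\beta<1$.

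The field $v$ is continuous, grows at most linearly, and satisfies $(v(t,x)-v(t,y))\cdot(x-y)\le0$ by \eqref{convex}. So it has a unique forward flow $X_t$, distances do not increase along this flow, and $\mu_t=X_t^\#\mu_0$.

Fix $x$ and put $\ell_t(y)=|X_t(y)-X_t(x)|$. For $a=X_t(x)-X_t(z)$ and $b=X_t(y)-X_t(z)$ we have $|a-b|=\ell_t(y)$. Also, $\max(|a|,|b|)$ lies within a factor $2$ of $\max(\ell_t(y),\ell_t(z))$. Integrating \eqref{convex} against $d\mu_0(z)$ shows that \eqref{hyp} holds with $\lambda=\mu_0$. Since $\mu_t(\{X_t(x)\})=\mu_0\{\ell_t=0\}$, Lemma \ref{riccati} gives i) and ii).

Every atom of $\mu_t$ lies at some $X_t(x)$, and atoms persist because $\mu_t$ is transported by a map. So ii) gives iii) at $t=0$. Restarting the solution at time $t<T_*$ completes the proof.
\end{proof}

\section{Radially symmetric solutions}\label{sec3}

For a radial measure $\mu$, let $\hat\mu$ be its image under $x\mapsto|x|$. Such a measure can have an atom only at the origin.

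\begin{theorem}[Uniqueness and concentration for radial data]\label{thm2}
Let $2-d<\alpha<2$ and let $\mu_0\in\cP_2$ be radial.

i) There is exactly one radial solution on $[0,\infty)$ with datum $\mu_0$. It has the form $\hat\mu_t=R_t^\#\hat\mu_0$, where $R_t(r)$ is the radius at time $t$ of a particle starting at radius $r$.

ii) For $r>0$, the time $T(r)=\inf\{t:R_t(r)=0\}$ satisfies
$$c\le T(r)H_{\mu_0}(0,r)\le C.$$
Moreover, $\mu_t(\{0\})$ is zero if $tU_{\mu_0}(0)<c$ and positive if $tU_{\mu_0}(0)>C$. In particular, $\mu_t(\{0\})>0$ for all $t>0$ if and only if
$$\int|x|^{\alpha-2}\,d\mu_0(x)=\infty.$$

iii) If this integral diverges and $[\mu_0]<\infty$ (for instance, if $\mu_0\in L_{p_s}$), then
$$\lim_{r\to0}T(r)H_{\mu_0}(0,r)=\frac{2d}{(2-\alpha)(d+\alpha-2)}.$$
\end{theorem}

\begin{remark}
The datum \eqref{data} thus concentrates immediately if and only if $k\le1$. Put $\kappa=2d/(\beta(d-\beta)L\omega_d)$ and $m(t)=\mu_t(\{0\})$. Part iii) gives, as $t\to0$,
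\begin{align*}
-\log m(t)&\sim\beta\big((1-k)\kappa/t\big)^{1/(1-k)}&&\text{if }0\le k<1,\\
\log(-\log m(t))&\sim\kappa/t&&\text{if }k=1.
\end{align*}
\end{remark}

We use the following result of Dong \cite[Lemma 4.4]{Dong}; see \cite{BLR} for $\alpha=1$.

\begin{lemma}\label{dong}
There is a continuous, positive, non-increasing function $\psi$ on $[0,\infty)$, with $\psi(0)=1$ and $\lim_{\rho\to\infty}\rho^\beta\psi(\rho)=\gamma:=(d-\beta)/d$, such that for radial $\mu\in\cP_2$ and $x\ne0$,
$$(\nabla K*\mu)(x)=x|x|^{-\beta}\int\psi(\rho/|x|)\,d\hat\mu(\rho).$$
\end{lemma}

\subsection{Existence and collapse times}

Put $\Psi(z)=\beta\psi(z^{1/\beta})$. We consider continuous functions $Y_t(r)\ge0$ of $t,r\ge0$, non-increasing in $t$, such that
\begin{equation}\label{Y}
\begin{gathered}
Y_0(r)=r^\beta,\qquad \partial_tY_t(r)=-W_Y(t,Y_t(r))\quad\text{wherever }Y_t(r)>0,\\
W_Y(t,\xi):=\int\Psi\big(Y_t(\rho)/\xi\big)\,d\hat\mu_0(\rho),\quad \xi>0.
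\end{gathered}
\end{equation}
Note that $0<W_Y\le\beta$, and that $W_Y$ is non-decreasing in both $t$ and $\xi$.

We shall need an elementary comparison. Let $\xi_1,\xi_2\ge0$ be continuous and non-increasing, with $\dot\xi_i=-W_i(t,\xi_i)$ while $\xi_i>0$. Suppose that $W_1\ge W_2\ge0$ and that $W_2$ is non-decreasing in $\xi$. Then $\dot\xi_1\le\dot\xi_2$ a.e.\ on $\{\xi_1>\xi_2\}$, so
\begin{equation}\label{comp}
(\xi_1-\xi_2)_+\text{ is non-increasing in }t.
\end{equation}

\begin{lemma}\label{exist}
The radial solutions with datum $\mu_0$ are exactly the families $\hat\mu_t=R_t^\#\hat\mu_0$ for which $Y=R^\beta$ solves \eqref{Y}. At least one solution of \eqref{Y} exists.
\end{lemma}

\begin{proof}
Let $\mu_t$ be a radial solution. Then $v(t,0)=0$, and by Lemma \ref{dong} the field $v$ is continuous and points toward the origin for $x\neq0$. So an integral curve moves inward along a ray and stays at the origin once it arrives. Until then, $\xi=|x|^\beta$ obeys $\dot\xi=-\int\Psi(\rho^\beta/\xi)\,d\hat\mu_t(\rho)$. By \eqref{comp}, this curve is unique and is a non-decreasing $1$-Lipschitz function of its initial value. The superposition principle now gives \eqref{Y}.

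Conversely, given $Y$, put $X_t(x)=Y_t(|x|)^{1/\beta}x/|x|$, $X_t(0)=0$, and $\mu_t=X_t^\#\mu_0$. Then $X_t(x)$ is an absolutely continuous integral curve of $-\nabla K*\mu_t$ of length at most $|x|$. Hence $v\in L_1(d\mu_t\,dt)$ and $\mu_t$ is a solution.

To construct $Y$, solve \eqref{Y} successively on the intervals $[j/n,(j+1)/n]$ with $W_Y(t,\cdot)$ replaced by $W_Y(j/n,\cdot)$. The resulting functions are $\beta$-Lipschitz in $t$ and, by \eqref{comp}, $1$-Lipschitz in $r^\beta$. A subsequence converges locally uniformly. Since $\Psi$ is bounded and continuous, dominated convergence shows that the limit satisfies \eqref{Y}.
\end{proof}

Lemma \ref{dong} shows that $\psi(\rho)$ is comparable to $\max(1,\rho)^{-\beta}$. Thus, for any solution of \eqref{Y}, Lemma \ref{riccati} applies from any starting time, with $\ell_t=R_t$ and $\lambda=\hat\mu_0$. This proves Theorem \ref{thm2} ii) for every radial solution.

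\begin{proof}[Proof of Theorem \ref{thm2} iii)]
Fix $M>1$ and $\epsilon\in(0,1)$. We use the notation of Lemma \ref{riccati} and its proof, with $y=r$. The function $f$ increases to infinity as $t\to T(r)$, since otherwise $R_t(r)$ could not vanish. Define $t_M$ by $f(t_M)=Mf(0)$. Then $t_M\le C/f(0)$ and $0\le T(r)-t_M\le C/(Mf(0))$.

Let $t\le t_M$. For $\rho\ge r$ we have $-\partial_t\log R_t(\rho)\le Cf(t)$, so $R_t(\rho)\ge e^{-CM}\rho$. Consequently
\begin{equation}\label{mor}
\mu_t(B_\xi)\le\mu_0(B_{e^{CM}\xi})\le C'\xi^\beta\quad\text{for }\xi\ge R_t(r).
\end{equation}
Here and below, $C'$ may depend on $M$, $\epsilon$ and $[\mu_0]$, but not on $r$. Choose $\rho_\epsilon>1$ with $|\rho^\beta\psi(\rho)-\gamma|\le\epsilon$ for $\rho\ge\rho_\epsilon$. Splitting the integral at $R_t=\rho_\epsilon\xi$ and using \eqref{mor}, we get
$$
\Big|\xi^{-\beta}\int\psi(R_t/\xi)\,d\hat\mu_0-\gamma h(t,\xi)\Big|\le\epsilon f(t)+C'\quad\text{for }\xi\ge R_t(r).
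$$
The first term on the left is the logarithmic speed of a particle at radius $\xi$. Therefore $|\dot f-\beta\gamma J|\le\beta\epsilon f^2+C'f$.

A dyadic decomposition and \eqref{mor} give $\int\min(q,q')^2\,d\lambda(z')\le C'q$. So $|J-f^2/2|\le C'f$ by \eqref{J}, and
$$
\Big|\frac{d}{dt}\frac1f+\frac{\beta\gamma}2\Big|\le\beta\epsilon+\frac{C'}{f(0)}\quad\text{a.e. on }[0,t_M].
$$
Integrate over $[0,t_M]$, and note that $f(0)=H_{\mu_0}(0,r)\to\infty$ as $r\to0$. Letting $r\to0$, then $\epsilon\to0$, then $M\to\infty$, we obtain $T(r)f(0)\to2/(\beta\gamma)$.
\end{proof}

\subsection{Uniqueness}

Let $Y$ and $Z$ be two solutions of \eqref{Y}. Inequalities between them are understood for all $r\ge0$. Put
$$I(t)=\int Z_t^{-1}\,d\hat\mu_0,\qquad m(t)=\hat\mu_0\{Z_t=0\}.$$

\begin{lemma}\label{slide}
Suppose that $Y_\tau\le Z_t$ for some $\tau,t\ge0$.

i) If $I(t)<\infty$ or $m(t)>0$, then for each $\theta\in(0,1)$ we have $Y_{\tau+s}\le Z_{t+\theta s}$ for all small $s>0$.

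ii) If $I(t)=\infty$, then for each $\epsilon>0$ there is $s>0$ with $Y_{\tau+2\epsilon}\le Z_{t+s}$.
\end{lemma}

\begin{proof}
i) We claim that for all small $s>0$,
\begin{equation}\label{slow}
\theta\,W_Z(t+s,\xi)\le W_Z(t,\xi)\quad\text{for every }\xi>0.
\end{equation}
For $a\in[0,1]$ let $\varpi(a)=\sup_{z\ge0}\Psi(az)/\Psi(z)$. The function $\Psi$ is continuous and positive, and $z\Psi(z)$ has a positive limit at infinity. Hence $\varpi(a)\to1$ as $a\to1$.

If $I(t)<\infty$, Lemma \ref{riccati} i) gives $Z_{t+s}\ge(1-CI(t)s)Z_t$. So $W_Z(t+s,\cdot)\le\varpi(1-CI(t)s)W_Z(t,\cdot)$, and \eqref{slow} follows. If $m(t)>0$, then $W_Z(t,\cdot)\ge\beta m(t)$, while
$$
W_Z(t+s,\xi)-W_Z(t,\xi)\le\beta\int_{\{Z_t>0\}}\min\big\{1,\varpi(Z_{t+s}/Z_t)-1\big\}\,d\hat\mu_0 .
$$
The right side is independent of $\xi$ and tends to zero as $s\to0$, by dominated convergence. Again \eqref{slow} follows.

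Since $\Psi$ is non-increasing, for small $s$ we now have
$$W_Y(\tau+s,\cdot)\ge W_Y(\tau,\cdot)\ge W_Z(t,\cdot)\ge\theta\,W_Z(t+\theta s,\cdot).$$
It remains to apply \eqref{comp} to $s\mapsto Y_{\tau+s}(r)$ and $s\mapsto Z_{t+\theta s}(r)$.

ii) We have $\int Y_\tau^{-1}\,d\hat\mu_0=\infty$. So $m_1:=\hat\mu_0\{Y_{\tau+\epsilon}=0\}$ is positive, by Lemma \ref{riccati} ii). From time $\tau+\epsilon$ on, $W_Y\ge\beta m_1$, whereas $W_Z\le\beta$ always. Therefore
$$Y_{\tau+2\epsilon}\le(Y_\tau-\beta m_1\epsilon)_+\le(Z_t-\beta m_1\epsilon)_+\le Z_{t+m_1\epsilon}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} i)]
By Lemma \ref{exist}, it suffices to show that $Y=Z$. Let
$$\phi(t)=\inf\{\tau\ge0:Y_\tau\le Z_t\}\in[0,\infty].$$
Then $\phi(0)=0$ and $\phi$ is non-decreasing. By continuity of $Y$ and $Z$, the infimum is attained when finite, and $\phi$ is left-continuous.

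Let $t_0=\inf\{t:I(t)=\infty\}$. For $t<t_0$ we have $I(t)<\infty$. For $t>t_0$ we have $m(t)>0$, by Lemma \ref{riccati} ii). So Lemma \ref{slide} i) applies at every $t\ne t_0$ with $\phi(t)<\infty$. If $\phi(t_0)<\infty$, one of the two parts of that lemma shows that $\phi$ is right-continuous at $t_0$.

Fix $\theta\in(0,1)$ and $\epsilon>0$, and let $\Gamma(t)=t/\theta+\epsilon1_{t>t_0}$. Suppose that
$$t_1=\sup\{t:\phi\le\Gamma\text{ on }[0,t]\}$$
is finite. By left-continuity, $\phi(t_1)\le\Gamma(t_1)$. If $t_1\ne t_0$, Lemma \ref{slide} i) extends the inequality beyond $t_1$. If $t_1=t_0$, right-continuity does so. Both cases contradict the definition of $t_1$.

Thus $\phi\le\Gamma$ everywhere. Letting $\theta\to1$ and $\epsilon\to0$ gives $\phi(t)\le t$, that is, $Y_t\le Z_t$. Exchanging $Y$ and $Z$ finishes the proof.
\end{proof}

\section{Well-posedness for bounded potentials}\label{sec4}

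We now prove the ``only if'' half of \eqref{conj} for every $\alpha$.

\begin{theorem}[Local existence and uniqueness]\label{thm3}
Let $2-d<\alpha<2$ and $\mu_0\in\cP_2$.

i) If $U_{\mu_0}$ is bounded, there is a solution $\mu_t=X_t^\#\mu_0$ for $0\le t\le c/\|U_{\mu_0}\|_\infty$, with
$$\tfrac12|x-y|\le|X_t(x)-X_t(y)|\le2|x-y|.$$
In particular $\|U_{\mu_t}\|_\infty\le2^\beta\|U_{\mu_0}\|_\infty$.

ii) On any interval $[0,T]$, at most one solution with datum $\mu_0$ satisfies $\sup_t[\mu_t]<\infty$.

If $\alpha\le1$, both statements also hold backward in time.
\end{theorem}

Let $u^*$ be the symmetric decreasing rearrangement of $u$. Up to a constant factor, the Lorentz norm is $\|u\|_{L_{p_s,1}}=\int|x|^{-\beta}u^*\,dx$.

\begin{corollary}\label{cor}
Let $u_0\in\cP_2$ be a density. If $u_0\in L_{p_s,1}$, there is a unique solution bounded in $L_{p_s,1}$ for $0\le t\le c/\|u_0\|_{L_{p_s,1}}$. If $u_0\notin L_{p_s,1}$, the radial solution with datum $u_0^*$ has a Dirac mass at every $t>0$. In that case no solution with datum $u_0^*$, radial or not, is bounded in $L_{p_s}$ on any interval $[0,T]$.
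\end{corollary}

\begin{proof}
The Hardy--Littlewood inequality gives $\|U_{u_0}\|_\infty\le U_{u_0^*}(0)=\|u_0\|_{L_{p_s,1}}$, and bi-Lipschitz maps preserve Lorentz spaces. So the first claim follows from Theorem \ref{thm3} and \eqref{holder}. Rearrangement does not increase the second moment, so the second claim follows from Theorem \ref{thm2}. Finally, a solution with datum $u_0^*$ that is bounded in $L_{p_s}$ equals all of its rotations, by Theorem \ref{thm3} ii). It would thus be the radial solution, which is impossible.
\end{proof}

For $\alpha>1$, Theorem \ref{thm3} ii) is contained in \cite{CDFLS}, and i) follows from Lemma \ref{riccati} i) as applied in the proof of Theorem \ref{thm1}. In the rest of this section we assume $\alpha\le1$, that is, $\beta\ge1$. The arguments are of the classical type going back to Yudovich \cite{Yu}; compare also \cite{CCH}. Dyadic decompositions give
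\begin{equation}\label{dyadic}
\begin{gathered}
\int_{0<|x-z|\le\delta}|x-z|^{1-\beta}\,d\mu(z)\le C[\mu]\delta,\qquad \|\nabla K*\mu\|_\infty\le C[\mu]+\mu(\bR^d),\\
H_\mu(x,\delta)\le C[\mu]\big(1+\log_+(1/\delta)\big)+\mu(\bR^d).
\end{gathered}
\end{equation}

\begin{lemma}\label{kernel}
Let $\mu=X^\#\lambda$ and $\nu=Y^\#\lambda$ for a finite measure $\lambda$. If $\sup|X-Y|\le\delta$ and $|x-y|\le\delta$, then
$$
|(\nabla K*\mu)(x)-(\nabla K*\nu)(y)|\le C\delta\big([\mu]+[\nu]+H_\mu(x,\delta)+H_\nu(y,\delta)\big).
$$
In particular, the left side is at most $C\delta(\|U_\mu\|_\infty+\|U_\nu\|_\infty)$.
\end{lemma}

\begin{proof}
Let $g(a)=\min(\delta,|a|)|a|^{-\beta}$ and $g(0)=0$. If $|a-b|\le2\delta$, then
$$|\nabla K(a)-\nabla K(b)|\le C(g(a)+g(b)).$$
Indeed, if $|a-b|\le|a|/2$ this follows from the mean value theorem. Otherwise $|a|,|b|\le6\delta$, and we bound the two terms separately. Now take $a=x-X(z)$ and $b=y-Y(z)$, integrate against $\lambda$, and use \eqref{dyadic}.
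\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
i) Let $M=\|U_{\mu_0}\|_\infty$. Consider the continuous maps $X:[0,T]\times\bR^d\to\bR^d$ with $X_t-\id$ uniformly bounded and $\Lip(X_t-\id)\le1/2$. They form a complete space for the uniform distance. Each such $X_t$ is onto, so the potential of $X_t^\#\mu_0$ is at most $2^\beta M$. Define
$$F(X)_t(x)=x-\int_0^t\big(\nabla K*X_\tau^\#\mu_0\big)(X_\tau(x))\,d\tau .$$
By \eqref{dyadic} and Lemma \ref{kernel}, $F(X)_t-\id$ is bounded and
$$\Lip(F(X)_t-\id)\le CMT,\qquad \|F(X)-F(Y)\|_\infty\le CMT\|X-Y\|_\infty.$$
For $T=c/M$, the contraction $F$ has a fixed point, which gives the solution.

ii) Let $\mu_t,\nu_t$ be two such solutions, and let $\omega(\delta)=\delta(1+\log_+(1/\delta))$. By \eqref{dyadic} and Lemma \ref{kernel}, both velocities are bounded and have modulus of continuity $C'\omega$ in $x$, for some $C'$. So $\mu_t=X_t^\#\mu_0$ and $\nu_t=Y_t^\#\mu_0$ for their flows. The same estimates show that $\delta(t)=\|X_t-Y_t\|_\infty$ satisfies $\delta(t)\le C'\int_0^t\omega(\delta(\tau))\,d\tau$. Osgood's lemma gives $\delta=0$.

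Neither argument used the sign of the velocity, so both apply backward in time.
\end{proof}

We also record a compactness property.

\begin{lemma}\label{compact}
Let $\alpha\le1$, and let $\mu^n_t$ be solutions on $[0,T]$ with $[\mu_t^n]\le N$. Suppose that $\mu_0^n\to\mu_0$ narrowly, with bounded second moments. Then a subsequence converges narrowly, for each $t$, to a solution with datum $\mu_0$ and $[\mu_t]\le N$.
\end{lemma}

\begin{proof}
The velocities $v^n$ are uniformly bounded and equicontinuous in $x$. Hence the second moments stay bounded, and the curves $t\mapsto\mu_t^n$ are equicontinuous in the bounded Lipschitz metric. By the Arzel\`a--Ascoli theorem a subsequence converges for each $t$, and the bound $[\mu_t]\le N$ passes to the limit. By \eqref{dyadic}, the part of $\nabla K$ in $B_\delta$ contributes at most $CN\delta$ to each velocity. So $v^n(t,\cdot)\to-\nabla K*\mu_t$ locally uniformly, and we can pass to the limit in \eqref{Agg}.
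\end{proof}

\section{Generic ill-posedness, and failure of the criterion when $\alpha\le1$}\label{sec5}

In this section $p=p_s$. Let $\cZ=\cP_2\cap L_p$, with the complete metric
$$\|u-w\|_{L_p}+\int(1+|x|^2)|u-w|\,dx.$$

\begin{theorem}[Generic ill-posedness]\label{thm4}
Let $2-d<\alpha<2$. For all $u_0$ in a dense $G_\delta$ subset of $\cZ$, there is no $T>0$ and no solution on $[0,T]$ with datum $u_0$ and $\sup_t[\mu_t]<\infty$. In particular, no local solution is bounded in $L_{p_s}$. If $\alpha\ge1$, the solution with datum $u_0$ has a Dirac mass at every $t>0$.
\end{theorem}

Nevertheless, when $\alpha\le1$, an infinite potential need not cause concentration.

\begin{theorem}[Failure of \eqref{conj}]\label{thm5}
Let $2-d<\alpha\le1$. There are a compactly supported $u_0\in\cZ$ with $U_{u_0}(0)=\infty$, a time $T>0$, and a solution with datum $u_0$ such that $\sup_{0\le t\le T}\|u_t\|_{L_{p_s}}<\infty$.
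\end{theorem}

\subsection{Inserting a small bump}

Let $\alpha\le1$. Call a solution on $[0,T]$ \emph{regular} if its densities are uniformly bounded and supported in a fixed ball. Each of the kernels $|x|^{-\beta}$ and $D^2K$ is the sum of a bounded Lipschitz function and a function of arbitrarily small $L_1$ norm. Hence, for a regular solution, $U_{u_t}$ and $\nabla v=-D^2K*u_t$ are bounded and uniformly continuous. The flow is therefore $C^1$, and
\begin{equation}\label{jac}
u_t(X_t(x))=u_0(x)\exp\Big((d-\beta)\int_0^tU_{u_\tau}(X_\tau(x))\,d\tau\Big).
\end{equation}
The same formula holds for any part of the density transported by this flow.

By Theorem \ref{thm3} and \eqref{holder}, a bounded compactly supported datum generates a regular solution, which continues as long as the exponent in \eqref{jac} stays bounded. Backward in time, no $L_q$ norm increases, $1\le q\le\infty$. So a bounded compactly supported \emph{final} datum generates a regular solution on any interval $[0,T]$.

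Let $u$ be regular on $[0,T]$, let $z\in\bR^d$, and let $b\ge0$ be bounded with compact support. For $0<r<1$ put
$$b_r(x)=r^{\beta-d}\,b\big((x-z)/r\big),$$
so that $\|b_r\|_{L_p}=\|b\|_{L_p}$. Let $u^r$ be the regular solution with $u^r_T=u_T+b_r$. Denote by $\Phi_t$ and $\Phi^r_t$ the flows of $u$ and $u^r$ from time $T$ back to time $t$. Write
$$u^r_t=f^r_t+g^r_t,\qquad f^r_t=(\Phi_t^r)^\#u_T,\qquad g^r_t=(\Phi_t^r)^\#b_r,$$
and let $\Lambda(y)=\int_0^TU_{u_t}(\Phi_t(y))\,dt$.

\begin{lemma}\label{bump}
As $r\to0$, the following hold uniformly in $t\in[0,T]$.

i) $\|\nabla K*g^r_t\|_\infty\le C_1r(\|b\|_{L_1}+\|b\|_{L_\infty})$ with $C_1=C_1(d,\alpha)$, and $\|\Phi_t^r-\Phi_t\|_\infty=O(r)$.

ii) $U_{f^r_t}\to U_{u_t}$ and $D^2K*f_t^r\to D^2K*u_t$ uniformly on $\bR^d$.

iii) $f_0^r\to u_0$ in $L_p$, $\|g_0^r\|_{L_1}\to0$, and
$$\limsup_{r\to0}\|g^r_0\|_{L_p}^p\le e^{-\beta\Lambda(z)}\|b\|_{L_p}^p.$$
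The supports of $f_0^r$ and $g_0^r$ stay in a fixed ball.
\end{lemma}

\begin{proof}
We have $\|g_t^r\|_{L_1}=r^\beta\|b\|_{L_1}$ and $\|g^r_t\|_{L_\infty}\le r^{\beta-d}\|b\|_{L_\infty}$. Splitting $\nabla K$ at radius $r$ gives the first bound in i). Since $\|f^r_t\|_{L_\infty}\le\|u_T\|_{L_\infty}$, the potentials $U_{f^r_t}$ are bounded independently of $r$. By Lemma \ref{kernel}, $\delta(t)=\|\Phi_t^r-\Phi_t\|_\infty$ satisfies $\delta(t)\le C'\int_t^T(\delta(\tau)+r)\,d\tau$ with $C'$ independent of $r$. Gronwall's inequality completes i), and the claim on supports follows. Part ii) follows from i), the $L_\infty$ bound on $f_t^r$, and the splitting of the kernels described above.

Let $\Lambda^r(y)=\int_0^TU_{u^r_t}(\Phi^r_t(y))\,dt$. Since $U_{u_t^r}\ge U_{f^r_t}$, parts i) and ii) give $\Lambda^r\ge\Lambda-o(1)$ uniformly. Because $(p-1)(d-\beta)=\beta$, formula \eqref{jac} yields
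$$
\|f_0^r\|_{L_p}^p=\int u_T^p\,e^{-\beta\Lambda^r},\qquad
\|g_0^r\|_{L_p}^p=\int b_r^p\,e^{-\beta\Lambda^r},\qquad
\|u_0\|_{L_p}^p=\int u_T^p\,e^{-\beta\Lambda}.
$$
The bound for $g_0^r$ follows, as $\Lambda$ is continuous. We also get $\limsup\|f_0^r\|_{L_p}\le\|u_0\|_{L_p}$. By i), $f^r_0\to u_0$ weakly, and uniform convexity makes the convergence strong.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

For $\alpha=1$ we need a local variant of the collapse arguments in \cite{BCL,CDFLS}.

\begin{lemma}\label{diam}
Let $\alpha=1$. If $\mu_T$ has no atom, then $[\mu_t]\le2/(T-t)$ for $0\le t<T$.
\end{lemma}

\begin{proof}
Since $\nabla K$ is monotone, integral curves are unique forward in time and atoms persist. So there are no atoms on $[0,T]$, and $v$ is bounded and continuous there. Fix $t$ and a ball $B_r(x)$ with $m=\mu_t(B_r(x))>0$. Let $E_\tau$ be its image at time $\tau\ge t$ under the flow, and let $D(\tau)$ be the diameter of $E_\tau$. Then $D$ is Lipschitz, and it is positive on $[t,T]$ because there are no atoms.

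Choose $y_1,y_2\in E_\tau$ with $|y_1-y_2|=D(\tau)$, and let $e=(y_1-y_2)/D(\tau)$. For $z\in E_\tau$, the numbers $(y_1-z)\cdot e$ and $(z-y_2)\cdot e$ are non-negative with sum $D(\tau)$, and $|y_i-z|\le D(\tau)$. Hence
$$\big(\nabla K(y_1-z)-\nabla K(y_2-z)\big)\cdot e\ge1.$$
For all other $z$, the left side is non-negative. If $D$ is differentiable at $\tau\in(t,T)$, then $\dot D(\tau)=(v(\tau,y_1)-v(\tau,y_2))\cdot e\le-m$. Thus $m(T-t)\le D(t)=2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $w\in\cZ$ be the datum \eqref{data} with $k=1$, so that $U_w(0)=\infty$. The densities $(1-\delta)u+\delta w$ show that data with infinite potential at the origin are dense in $\cZ$.

If $\alpha>1$, the sets $\{u\in\cZ:\|U_u\|_\infty\le N\}$ are therefore nowhere dense. They are closed by Fatou's lemma. Baire's theorem and Theorem \ref{thm1} give the result, since $[\mu]=\infty$ whenever $\mu$ has an atom.

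Now let $\alpha\le1$. For $N\ge1$, let $E_N$ be the set of $u_0\in\cZ$ which have a solution on $[0,1/N]$ with $[\mu_t]\le N$. It is closed by Lemma \ref{compact}. By Baire's theorem and Lemma \ref{diam}, it suffices to show that $E_N$ has empty interior. Suppose that $E_N$ contains the open ball of radius $3\epsilon$ about some $\bar u\in\cZ$.

\emph{Step 1: large compression.} We claim that for every $\Lambda_0$ there are $T\le1/(2N)$, a regular solution on $[0,T]$ whose datum $u_0\in\cZ$ is within $\epsilon$ of $\bar u$, and a point $x_1$, such that
\begin{equation}\label{large}
\int_0^TU_{u_t}(X_t(x_1))\,dt\ge\Lambda_0 .
\end{equation}
Truncate $(1-\delta)\bar u+\delta w$ in height and support, and normalize. This gives a bounded compactly supported $u_0$ within $\epsilon$ of $\bar u$, with $U_{u_0}(0)$ as large as we wish.

If its regular solution does not exist on all of $[0,1/(2N)]$, the exponent in \eqref{jac} is unbounded and \eqref{large} follows. Otherwise, take $T=1/(2N)$ and $x_1=0$, and call the integral in \eqref{large} $\lambda$. By Theorem \ref{thm3} ii), $[u_t]\le N$. Since $H_{u_t}(y,|x-y|)\le2^\beta U_{u_t}(x)$, Lemma \ref{kernel} gives
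$$|v(t,x)-v(t,y)|\le C|x-y|\big(N+U_{u_t}(x)\big).$$
So $|X_t(y)-X_t(0)|\le e^{C(1+\lambda)}|y|$ for $t\le T$, and therefore
$$U_{u_t}(X_t(0))\ge e^{-C\beta(1+\lambda)}U_{u_0}(0).$$
Integration gives $\lambda e^{C\beta(1+\lambda)}\ge U_{u_0}(0)/(2N)$. Thus $\lambda\ge\Lambda_0$ if $U_{u_0}(0)$ is large enough.

\emph{Step 2: perturbation.} Let $b$ be the multiple of $1_{B_1}$ with mass $2N$. Choose $\Lambda_0$ with $e^{-\beta\Lambda_0}\|b\|_{L_p}^p<\epsilon^p$. Apply Lemma \ref{bump} to the solution from Step 1, with $z=X_T(x_1)$. The mass of $u^r$ is $m_r=1+2Nr^\beta$. For small $r$, the regular solution $\tilde u_t=m_r^{-1}u^r_{t/m_r}$ has its datum within $3\epsilon$ of $\bar u$, and $m_rT<1/N$. Hence $\tilde u_0\in E_N$, and Theorem \ref{thm3} ii) gives $[\tilde u_{m_rT}]\le N$. On the other hand,
$$[\tilde u_{m_rT}]\ge m_r^{-1}r^{-\beta}\int b_r\,dx=2N/m_r>N,$$
a contradiction.
\end{proof}

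\subsection{Proof of Theorem \ref{thm5}}

We place bumps at widely separated scales along the $x_1$-axis. When $\beta\ge1$, mass on this axis does not contract distances along it near the origin. The feedback behind Lemma \ref{riccati} is then absent.

We construct regular solutions $u^n$ on $[0,1]$, even in each variable, and numbers $\sigma_n$. By symmetry, the origin is fixed by the flow and the matrix $A^n(t)=(D^2K*u^n_t)(0)$ is diagonal. We require that $u^n_1$ be supported in a compact subset of $B_1\setminus\{0\}$, have mass at most $1-2^{-n}$, and that for $0\le t\le 1$,
\begin{equation}\label{ind}
A^n_{11}(t)\le1-e^{-\sigma_n},\qquad U_{u^n_t}(0)\le5^d\sigma_n,\qquad U_{u^n_0}(0)\ge2^{-d}\sigma_n .
\end{equation}
We start from $u^0=0$ and $\sigma_0=0$.

\emph{Step 1: the induction.} Write $u=u^n$, $A=A^n$ and $\sigma=\sigma_n$. Since $|D^2K|\le d|x|^{-\beta}$ in operator norm, \eqref{ind} gives
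$$
\exp\int_0^1|A|\,dt\le G:=e^{d5^d\sigma},\qquad a(t):=\exp\Big(-\int_0^tA_{11}\,d\tau\Big)\ge e^{-1}.
$$
Put
$$\eta=5^{-d-1}e^{-\sigma},\qquad\theta=\eta/(3G),\qquad\epsilon=c_1\theta^{d+1}.$$
Let $b$ have mass $\epsilon$ and be uniformly distributed on the two balls $B_\theta(\pm a(1)e_1)$. We fix $c_1=c_1(d,\alpha)\in(0,1]$ so small that
\begin{equation}\label{small}
(1+C_1)(\|b\|_{L_1}+\|b\|_{L_\infty})\le\theta .
\end{equation}
Apply Lemma \ref{bump} with $T=1$ and $z=0$. By uniqueness, $f^r_t$ and $g^r_t$ are even in each variable.

For $y$ in the support of $b$, let $\xi_t(y)=\Phi_t^r(ry)/r$. This is bounded as $r\to0$, by Lemma \ref{bump} i). Since $(\nabla K*f^r_t)(0)=0$, Lemma \ref{bump} i), ii) and \eqref{small} give
$$|\dot\xi_t+A(t)\xi_t|\le\theta+o(1)$$
uniformly in $t$ and $y$. The curves $\pm a(t)e_1$ solve $\dot\xi=-A\xi$, and $|\xi_1\mp a(1)e_1|\le\theta$. So for small $r$, Gronwall's inequality yields
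$$|\xi_t\mp a(t)e_1|\le G(2\theta+o(1))\le\eta,\qquad 0\le t\le1.$$
In particular $|\xi_t|\ge1/5$ and $|\xi_0|\le2$. Because $\beta\ge1$,
$$
\partial_{11}K(\xi_t)=|\xi_t|^{-\beta-2}\big(|\xi_t|^2-\beta(\xi_t\cdot e_1)^2\big)\le5^{\beta+2}\eta^2\le e^{-\sigma}/25 .
$$
By homogeneity, $U_{g^r_t}(0)=\int|\xi_t(y)|^{-\beta}b(y)\,dy$, and similarly for $\partial_{11}K*g_t^r$. Hence
$$
(\partial_{11}K*g^r_t)(0)\le\epsilon e^{-\sigma}/25,\qquad U_{g^r_t}(0)\le5^\beta\epsilon,\qquad U_{g^r_0}(0)\ge2^{-\beta}\epsilon .
$$
Now $\beta<d$ and $e^{-\sigma}-e^{-\sigma-\epsilon}\ge\epsilon e^{-\sigma}/2$, so there is room to absorb the $o(1)$ errors of Lemma \ref{bump} ii). Thus \eqref{ind} holds for $u^{n+1}=u^r$ and $\sigma_{n+1}=\sigma+\epsilon$ when $r$ is small.

We shrink $r$ further so that the support and mass requirements hold, and so that $b_r$ and $u^n_1$ have disjoint supports. Choose $\rho_n\in(0,1]$, non-increasing in $n$, with $H_{u^n_0}(0,\rho_n)\ge U_{u^n_0}(0)-1$. By Lemma \ref{bump} iii), we may also require
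\begin{equation}\label{cauchy}
\|u^{n+1}_0-u^n_0\|_{L_1}\le2^{-n}\rho_n^\beta .
\end{equation}

\emph{Step 2: the limit.} The increment $\sigma_{n+1}-\sigma_n\le1$ is a fixed positive continuous function of $\sigma_n$, so $\sigma_n\to\infty$. By \eqref{small}, the bump added at step $n$ satisfies
$$\|b_r\|_{L_p}^p\le\epsilon\,\theta^{p-1}\le(\sigma_{n+1}-\sigma_n)e^{-(p-1)\sigma_n},$$
and the right side is summable in $n$. The supports are disjoint and norms do not increase backward in time. Hence $\|u^n_t\|_{L_p}\le\|u^n_1\|_{L_p}$ is bounded uniformly in $n$ and $t$. By \eqref{holder} and \eqref{dyadic}, the velocities are uniformly bounded, so all supports lie in one ball.

By \eqref{cauchy}, $u_0^n$ converges in $L_1$ to some $u_0$, with $\|u_0-u_0^n\|_{L_1}\le2\rho_n^\beta$. Therefore
$$U_{u_0}(0)\ge H_{u_0}(0,\rho_n)\ge2^{-d}\sigma_n-3\to\infty .$$
Lemma \ref{compact} provides a solution on $[0,1]$ with datum $u_0$. It is bounded in $L_p$ by weak lower semicontinuity of the norm. Normalizing the mass, which only rescales time, completes the proof. \qed

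\end{document}
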